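# Constant-Factor Approximations for Diamond-Free and Paw-Free Editing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic constant-factor approximation for editing a graph into a diamond-free graph. The guarantee holds at each vertex separately, so it extends to the Min Max objective and to every $\ell_p$ objective. It also holds when only deletions are allowed. The algorithm rounds a linear program that assigns to each pair of vertices a fractional description of the clique containing it. We also give a constant-factor approximation for paw-free editing, and we show that claw-free editing is as hard to approximate as Min UnCut. This determines, for every four-vertex graph $H$ other than the path, whether $H$-free editing has a constant-factor approximation.

## 1 Introduction

In $H$-free editing, a graph $H$ is fixed and the input is a graph $G=(V,E)$. We may add and delete edges, and we must produce a graph with no induced copy of $H$. When $H$ is the three-vertex path, the output is a disjoint union of cliques, and the problem is correlation clustering on complete graphs [BBC04].

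The *diamond* is $K_4$ minus an edge. A graph is diamond-free exactly when each edge lies in one maximal clique. Diamond-free editing is thus a model of overlapping clustering: a vertex may join any number of clusters, but a pair of vertices may share only one [FGKNU11].

Let $y(u)$ be the number of edited pairs containing $u$. The $\ell_p$ objective is $\|y\|_p$. The standard objective, which counts all edits, is equivalent to $p=1$. The case $p=\infty$ is the *Min Max* objective. We mean the standard objective unless we say otherwise.

Bliznets, Cygan, Komosa, and Pilipczuk [BCKP18] began the systematic study of the approximability of $H$-free edge modification. They proved strong lower bounds for many graphs $H$. In particular, for $H=K_t-e$ with $t\ge5$, deletion is hard to approximate within $2^{\log^{1-\varepsilon}|E|}$. They left the diamond, $t=4$, open, and asked whether deletion admits even a ratio polynomial in $\mathsf{OPT}$.

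The difficulty is that an edit can create new copies of $H$. For example, join two nonadjacent vertices $a,b$ to all vertices of a matching with $m$ edges. Every induced diamond contains the pair $ab$. Adding this edge creates many new diamonds, however, and any solution needs $\Omega(m)$ edits. So the number of pairs needed to hit all diamonds is not a useful lower bound. Is a constant factor nevertheless achievable?

### 1.1 Our contributions

We answer this question affirmatively, with a guarantee for every vertex.

**Theorem 1.** *There is a deterministic polynomial-time algorithm with the following property. Given $G$ and budgets $b(u)$ such that some diamond-free graph on $V$ has $y(u)\le b(u)$ for all $u$, it finds a diamond-free graph with $y(u)\le5600\,b(u)$ for all $u$. The same holds when only deletions are allowed.*

**Corollary 1.** *For every fixed rational $p\ge1$, and for $p=\infty$, diamond-free editing and diamond-free deletion have deterministic polynomial-time $5600$-approximations for the $\ell_p$ objective.*

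We next consider the *paw*, a triangle with a pendant edge.

**Theorem 2.** *Paw-free editing has a deterministic polynomial-time $158$-approximation.*

To our knowledge, no constant factor was known for either editing problem. We have not optimized the constants.

The *claw* $K_{1,3}$ behaves differently. Recall that Min UnCut asks for a bipartition of a graph with the fewest edges inside the two parts.

**Theorem 3.** *A polynomial-time $\alpha$-approximation for claw-free editing gives a polynomial-time $2\alpha$-approximation for Min UnCut.*

A recent preprint proves that Min UnCut on simple unweighted graphs is NP-hard to approximate within any constant [Ope26]. Using that result, we obtain a classification.

**Corollary 2.** *Assume $\mathsf P\ne\mathsf{NP}$, and let $H\neq P_4$ have four vertices. Then $H$-free editing has a polynomial-time constant-factor approximation if and only if $H$ or its complement is $K_4$, the diamond, or the paw.*

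We do not treat $P_4$ in this paper.

### 1.2 Related work

Aravind, Sandeep, and Sivadasan [ASS17] showed that $H$-free editing is NP-hard whenever $H$ has at least three vertices. Belova and Bliznets [BB22] continued the approximation program of [BCKP18], working toward a classification of the graphs with at least five vertices.

The four-vertex cases have mostly been studied through kernelization. Polynomial kernels for editing were given by Cao, Rai, Sandeep, and Ye [CRSY18] for the diamond, and by Eiben, Lochet, and Saurabh [ELS20] for the paw. Tian, Pan, and Xiao [TPX26] recently improved both. Their paw kernel uses a linear program to approximate the types of components, which is also the purpose of the first step in Section 5.

Puleo and Milenkovic [PM16] introduced local objectives for correlation clustering. Their rounding, and those of Charikar, Gupta, and Schwartz [CGS17] and Kalhan, Makarychev, and Zhou [KMZ19], bound the disagreements at each vertex by its fractional cost. We seek the same kind of bound when a vertex can belong to arbitrarily many clusters. Growing clusters as balls in an LP solution is standard; see Charikar, Guruswami, and Wirth [CGW05]. Variables normalized by cluster size appear in the $k$-means relaxation of Peng and Wei [PW07].

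## 2 Notation and Preliminaries

A *pair* is a two-element subset of $V$. We write $uv$ for $\{u,v\}$ and $S\cup v$ for $S\cup\{v\}$. The three pairs of a triangle are its *sides*.

**Fact 1.** *In a diamond-free graph, the union of two cliques that share at least two vertices is a clique. Hence each edge lies in a unique maximal clique.*

*Proof.* A nonadjacent pair in the union, together with two shared vertices, would induce a diamond. ∎

**Fact 2.** *Suppose a graph has a family of cliques such that any two share at most one vertex and every triangle lies in one of them. Then the graph is diamond-free.*

*Proof.* Two triangles with a common side lie in the same member of the family, so their union is a clique. ∎

We use two published results for the paw.

**Fact 3** (Olariu [Ola88]). *A graph is paw-free if and only if each component is triangle-free or complete multipartite.*

**Fact 4** (Ailon, Charikar, and Newman [ACN08]; van Zuylen and Williamson [vZW09]). *Put nonnegative weights on the pairs of a graph so that the three pairs of every induced three-vertex path have total weight at least $1$. If the sum of all weights is $W$, then the graph can be edited into a disjoint union of cliques with at most $3W$ edits. This editing problem has a deterministic $3$-approximation, so at most $9W$ such edits can be found in polynomial time.*

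The first assertion follows by weak duality from the analysis in [ACN08], which bounds the cost of pivoting by three times the value of a fractional packing of these paths.

**Fractional costs.** Both of our relaxations have variables $x_{uv}\in[0,1]$, where $x_{uv}=0$ means that $uv$ is an edge of the output. Define
$$
\lambda_{uv}=\begin{cases}x_{uv}&uv\in E,\\1-x_{uv}&uv\notin E,\end{cases}
\qquad
\Lambda(u)=\sum_{v\ne u}\lambda_{uv},
\qquad
\Lambda=\sum_{uv}\lambda_{uv}.
$$
In an integral solution, $\Lambda(u)=y(u)$ and $\Lambda$ is the number of edits.

## 3 Technical Overviews

### 3.1 The relaxation for the diamond

We use a variable $x_S\in[0,1]$ for each $S\subseteq V$ with $2\le|S|\le4$. It indicates that $S$ is not a clique of the output.

We also use a variable $t_e(w)\in[0,\frac12]$ for each pair $e$ and vertex $w$. The vector $t_e$ represents the uniform distribution on the maximal clique containing $e$. Write $t_e(A)=\sum_{w\in A}t_e(w)$.

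**LP 1.** Below, $R,S,T,U$ range over sets of size between two and four, and $e,f$ range over pairs.

$$
\begin{aligned}
x_U&\le x_S &&\text{if }U\subseteq S, &&(1)\\
x_U&\le x_S+x_T &&\text{if }|S\cap T|\ge2\text{ and }U\subseteq S\cup T, &&(2)\\
x_U&\le x_R+x_S+x_T &&\text{if }pq\subseteq R,\ qr\subseteq S,\ pr\subseteq T\text{ for some distinct }p,q,r,\\
&&&\text{and }U\subseteq R\cup S\cup T, &&(3)\\
t_e(V)&=1-x_e, && &&(4)\\
t_{uv}(w)&=t_{uw}(v) &&\text{for distinct }u,v,w, &&(5)\\
t_f(A)&\ge t_e(A)-x_{e\cup f} &&\text{for all }A\subseteq V. &&(6)
\end{aligned}
$$

Constraint (6) is equivalent to $\sum_w\max\{0,t_e(w)-t_f(w)\}\le x_{e\cup f}$. With auxiliary variables for the summands, LP 1 therefore has polynomial size.

**Proposition 1.** *Every diamond-free graph on $V$ gives a feasible solution of LP 1 with $\Lambda(u)=y(u)$ for all $u$.*

*Proof.* Set $x_S=0$ if $S$ is a clique of this graph, and $x_S=1$ otherwise. If $e$ is an edge, let $t_e$ be uniform on its maximal clique. Otherwise let $t_e=0$. All entries of $t_e$ are at most $\frac12$.

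Constraints (1) and (4) are immediate, and (2) is Fact 1. For (3), suppose $R,S,T$ are cliques. Then $pqr$ is a triangle that shares two vertices with each of them, so all three lie in one maximal clique.

Both sides of (5) equal $1/|K|$ if $uvw$ is a triangle with maximal clique $K$, and both vanish otherwise. For (6), either $e\cup f$ is a clique and $t_e=t_f$, or $x_{e\cup f}=1$. ∎

### 3.2 The rounding algorithm

Fix a feasible solution of LP 1 and put $\delta=1/400$. An edge $e\in E$ is *light* if $x_e\le\delta$. Let $L[u]$ consist of $u$ and the vertices joined to $u$ by light edges.

**Definition 1.** A light edge $uv$ is *anchored at $u$* if $t_{uv}(L[u])\ge1-32\delta$. An edge is *kept* if it is anchored at one or both of its endpoints.

Informally, $uv$ is anchored at $u$ when almost all of its fractional clique lies in the light neighborhood of $u$. We will show that $u$ can pay for all light edges that are not anchored at $u$. A light edge that is not kept can therefore be charged to *both* endpoints, which is what a per-vertex bound requires.

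Consider a triangle whose sides are all kept. No vertex lies on all three sides, so two distinct vertices $a,b$ of the triangle each anchor one of its sides. Fix such a pair, and call $ab$ the *spine* of the triangle.

**Algorithm 1.**

1. Greedily choose an inclusion-maximal set $\mathcal C$ of spines such that $x_{c\cup c'}>96\delta$ for all distinct $c,c'\in\mathcal C$.
2. For each $c\in\mathcal C$, define
$$
I_c=\{u:x_{c\cup u}\le7\delta\},\qquad
K_c=I_c\cup\{v: v\text{ has light edges to at least two vertices of }I_c\}.
$$
3. Output the graph $G'$ whose edges are the kept edges and all pairs that lie inside some $K_c$.

The analysis has three parts.

1. Every pair inside a set $K_c$ has a small $x$-value, so each vertex can pay for its edits (Section 4.1).
2. If a kept edge is moderately close to a spine, then its anchor is very close to that spine (Section 4.2). This is the main step. It follows from the overlap of three light neighborhoods.
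3. Because of this gap, completing the sets $K_c$ forces no further edits (Section 4.3).

## 4 Analysis of the Rounding

### 4.1 Bounding the edits at a vertex

We first record two consequences of the constraints.

**Proposition 2.** *Let $2\le|S|\le4$. Suppose that $v\in S$, or that $v$ has light edges to two vertices of $S$. Then $x_U\le x_S+2\delta$ for every $U\subseteq S\cup v$ with $2\le|U|\le4$.*

*Proof.* If $v\in S$, use (1). Otherwise apply (3) to $S$ and the two light edges. ∎

**Proposition 3.** *If $c\in\mathcal C$ and $e\subseteq K_c$ is a pair, then $x_e\le x_{c\cup e}\le32\delta$.*

*Proof.* We claim that $x_{c\cup v}\le16\delta$ for all $v\in K_c$. This is clear for $v\in I_c$. Otherwise $v$ has light edges to distinct $p,q\in I_c$. Constraint (2) gives $x_{c\cup pq}\le14\delta$, and Proposition 2 gives the claim.

For $e=vv'$, apply (2) to $c\cup v$ and $c\cup v'$, and then apply (1). ∎

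**Lemma 1.** *The output $G'$ satisfies $y(u)\le5562\,\Lambda(u)$ for every $u\in V$.*

*Proof.* Let $M$ be the number of light edges at $u$ that are not anchored at $u$. By (4), each such edge $uv$ satisfies
$$
t_{uv}(V\setminus L[u])>(1-\delta)-(1-32\delta)=31\delta.
$$
Sum over these edges, exchange $v$ and $w$ using (5), and apply (4) again:
$$
31\delta M\le\sum_{w\notin L[u]}\ \sum_{v\in L[u]\setminus\{u\}}t_{uv}(w)
=\sum_{w\notin L[u]}\ \sum_{v\in L[u]\setminus\{u\}}t_{uw}(v)
\le\sum_{w\notin L[u]}(1-x_{uw}).
$$

Every light edge deleted at $u$ is counted by $M$. Every other edit at $u$ is a pair $uw$ with $w\notin L[u]$. Hence
$$
y(u)\le\sum_{w\notin L[u]}\Big(\mathbf 1[uw\text{ is edited}]+\tfrac{400}{31}(1-x_{uw})\Big).
$$

If $uw\in E$, then $uw$ is not light, so $\lambda_{uw}>\delta$. Its term is at most $\frac{431}{31}\le5562\,\lambda_{uw}$.

If $uw\notin E$, then $1-x_{uw}=\lambda_{uw}$. The pair is edited only if it lies inside some $K_c$, in which case $\lambda_{uw}\ge1-32\delta>\frac12$ by Proposition 3. Its term is therefore at most $15\lambda_{uw}$.

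Summing over $w$ proves the lemma. ∎

### 4.2 A gap for anchors

**Lemma 2.** *Let $c\in\mathcal C$, and let $e$ be an edge anchored at $u$. If $x_{c\cup e}\le99\delta$, then $u\in I_c$.*

*Proof.* Write $c=ab$, and let $\Delta$ be a triangle of kept edges with spine $c$. Constraint (3) gives $x_\Delta\le3\delta$.

The edge $c$ is kept, so we may assume that it is anchored at $a$. By the definition of a spine, some side $f$ of $\Delta$ is anchored at $b$. By (1), $x_{c\cup f}\le3\delta$. Applying (6) to $f$ and to $e$, we get
$$
t_c(L[a])\ge1-32\delta,\qquad t_c(L[b])\ge1-35\delta,\qquad t_c(L[u])\ge1-131\delta.
$$
Since $t_c(V)\le1$,
$$
t_c\big(L[a]\cap L[b]\cap L[u]\big)\ge1-198\delta>\tfrac12.
$$
Each entry of $t_c$ is at most $\frac12$, so this intersection contains two distinct vertices $w,w'$.

Each of $w,w'$ belongs to $c$ or has light edges to both $a$ and $b$. Starting from $x_c\le\delta$ and using Proposition 2 twice, we obtain $x_{c\cup ww'}\le5\delta$.

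Similarly, $u$ is one of $w,w'$ or has light edges to both. A third use of Proposition 2 gives $x_{c\cup u}\le7\delta$. ∎

### 4.3 The output is diamond-free

**Lemma 3.** *The graph $G'$ is diamond-free.*

*Proof.* Each $K_c$ is a clique of $G'$. By Fact 2, the lemma follows from the next two claims. ∎

**Claim 1.** *For distinct $c,c'\in\mathcal C$, we have $|K_c\cap K_{c'}|\le1$.*

**Claim 2.** *Every triangle of $G'$ lies in some $K_c$.*

*Proof of Claim 1.* Suppose both sets contain a pair $e$. By (2) and Proposition 3,
$$
x_{c\cup c'}\le x_{c\cup e}+x_{c'\cup e}\le64\delta.
$$
This contradicts the choice of $\mathcal C$. ∎

*Proof of Claim 2.* Let $pqr$ be a triangle of $G'$. Call a side *covered* if it lies inside some $K_c$. An uncovered side is a kept edge, and in particular is light.

**Case 1: at least two sides are covered.** Say $pq\subseteq K_c$ and $qr\subseteq K_{c'}$. Put $R=c\cup pq$ and $S=c'\cup qr$. Put $T=c''\cup pr$ if $pr$ lies inside some $K_{c''}$, and $T=pr$ otherwise.

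By Proposition 3, each of $x_R,x_S,x_T$ is at most $32\delta$. Constraint (3) gives $x_{c\cup c'}\le96\delta$. Thus $c=c'$, and $K_c$ contains the triangle.

**Case 2: exactly one side is covered.** Say $pq\subseteq K_c$. The edges $pr$ and $qr$ are kept. Propositions 2 and 3 give
$$
x_{c\cup pr}\le34\delta,\qquad x_{c\cup qr}\le34\delta.
$$
By Lemma 2, each of these two edges has an endpoint in $I_c$. So either $r\in I_c$, or both $p$ and $q$ lie in $I_c$. In either case $r\in K_c$.

**Case 3: no side is covered.** All sides are kept, so the triangle has a spine $c'$. By the maximality of $\mathcal C$, some $c\in\mathcal C$ satisfies $x_{c\cup c'}\le96\delta$. If $c'\in\mathcal C$, we may take $c=c'$.

Constraint (3) gives $x_{pqr}\le3\delta$. Applying (2) to $c\cup c'$ and $pqr$ shows that $x_{c\cup e}\le99\delta$ for every side $e$. By Lemma 2, every side has an endpoint in $I_c$. Thus at least two of $p,q,r$ lie in $I_c$. The third has light edges to both, so it lies in $K_c$. ∎

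### 4.4 Completing the proofs of Theorem 1 and Corollary 1

*Proof of Theorem 1.* Add the constraints $\Lambda(u)\le b(u)$ to LP 1. The resulting program is feasible by Proposition 1. Find a feasible point and run Algorithm 1, both in polynomial time. By Lemmas 1 and 3, the output is diamond-free and satisfies $y(u)\le5562\,b(u)$ for all $u$.

For deletion, also require $x_e=1$ for every $e\notin E$. Every edge of $G'$ has $x$-value at most $32\delta<1$, so $G'$ is a subgraph of $G$. ∎

*Proof of Corollary 1.* If $G$ is diamond-free, return it. Otherwise the optimum $\mathsf{OPT}_p$ is at least $1$.

Minimize the convex function $\|(\Lambda(u))_{u\in V}\|_p$ over LP 1, with the extra constraints above in the case of deletion. An additive error of $1/200$ can be achieved in polynomial time. By Proposition 1, the resulting point has value at most $1.005\,\mathsf{OPT}_p$. By Lemmas 1 and 3, Algorithm 1 then returns a diamond-free graph with
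$$
\|y\|_p\le5562\cdot1.005\,\mathsf{OPT}_p\le5600\,\mathsf{OPT}_p.\qquad∎
$$

## 5 An Algorithm for the Paw

In view of Fact 3, we first separate the vertices that should end up in triangle-free components. We then show that the rest of the graph, after some inexpensive deletions, falls into components of radius at most three. Each of these is an instance of correlation clustering on the complement.

### 5.1 The relaxation and its rounding

In addition to $x_{uv}$, we use variables $d_{uv}=d_{vu}\in[0,1]$, where $u=v$ is allowed. The intended value of $d_{uv}$ is $0$ if $u$ and $v$ lie in the same component of the output and that component contains a triangle. Otherwise it is $1$.

**LP 2.** Minimize $\Lambda$ subject to
$$
\begin{aligned}
d_{uw}&\le d_{uv}+x_{vw} &&\text{for all }u\text{ and all distinct }v,w, &&(7)\\
d_{uu}&\le x_{uv}+x_{uw}+x_{vw} &&\text{for distinct }u,v,w, &&(8)\\
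1-d_{wa}&\le x_{ab}+(1-x_{wa})+(1-x_{wb}) &&\text{for distinct }a,b,w. &&(9)
\end{aligned}
$$

The intended values clearly satisfy (7) and (8). They satisfy (9) because a paw-free component with a triangle is complete multipartite, and such a graph has no vertex that is nonadjacent to both ends of an edge. So an optimal solution of LP 2 has $\Lambda\le\mathsf{OPT}$. Fix such a solution.

Put $\gamma=1/20$. In this section, an edge $e\in E$ is *light* if $x_e\le\gamma$.

**Algorithm 2.**

1. For $\theta\in[3\gamma,4\gamma]$, let $V_1=\{u:d_{uu}\le\theta\}$ and $V_0=V\setminus V_1$. Choose $\theta$ to minimize the number of edges of $G$ between $V_0$ and $V_1$.
2. Start with the graph of light edges on $V_1$. While some vertex $u$ has current degree at most $40\Lambda(u)$, remove it. Call the remaining graph $J$.
3. For each component $C$ of $J$, edit the complement of $G[C]$ into a disjoint union of cliques using the $3$-approximation of Fact 4. Complement the result to obtain a complete multipartite graph on $C$.
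4. Output these graphs together with the light edges inside $V_0$. The vertices removed in Step 2 become isolated.

Step 1 needs to examine at most $|V|+1$ partitions, so the algorithm runs in polynomial time.

### 5.2 Bounding the radius

**Lemma 4.** *Let $C$ be a component of $J$. Then $d_{uv}\le\frac12$ for all $u,v\in C$.*

*Proof.* By (7), if $u\in V_1$ is joined to $v$ by a path of $\ell$ light edges, then
$$
d_{uv}\le(4+\ell)\gamma. \tag{10}
$$
Let $r$ be a vertex of maximum $J$-degree in $C$, and let $D$ be this degree. We show that every vertex of $C$ is within distance three of $r$ in $J$. The lemma then follows from (10) with $\ell\le6$.

Suppose otherwise. Then $J$ has an edge $ab$ whose ends are at distances three and four from $r$, respectively. Let $w$ be any $J$-neighbor of $r$. Neither $wa$ nor $wb$ is an edge of $J$. Since $J$ contains all light edges between its vertices, neither pair is a light edge. We claim that
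$$
\lambda_{wa}+\lambda_{wb}\ge\gamma.
$$

If either pair is an edge of $G$, then its $\lambda$-value alone exceeds $\gamma$. If both are non-edges, then (10) gives $d_{wa}\le8\gamma$, and (9) gives
$$
\lambda_{wa}+\lambda_{wb}\ge1-d_{wa}-x_{ab}\ge1-9\gamma\ge\gamma.
$$

Summing over the $D$ choices of $w$, we get $\Lambda(a)+\Lambda(b)\ge D/20$. But $a$ and $b$ survived Step 2 and have degree at most $D$. So $\Lambda(a)$ and $\Lambda(b)$ are both less than $D/40$, a contradiction. ∎

### 5.3 Completing the proof of Theorem 2

*Proof of Theorem 2.* By (8), every vertex $u$ of a triangle of light edges has $d_{uu}\le3\gamma$ and so lies in $V_1$. The output is therefore triangle-free on $V_0$, and it is paw-free by Fact 3.

Consider first the edits inside a component $C$ of $J$. An induced three-vertex path in the complement of $G[C]$ is a triple $\{a,b,w\}$ whose only edge in $G$ is $ab$. By (9) and Lemma 4,
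$$
\lambda_{ab}+\lambda_{wa}+\lambda_{wb}\ge\tfrac12.
$$
Fact 4 therefore applies with weights $2\lambda$. Over all components, Step 3 makes at most $18\Lambda$ edits.

Every other edit deletes an edge of one of the following three kinds.

- **Edges that are not light.** There are at most $\Lambda/\gamma=20\Lambda$ of these.
- **Edges between $V_0$ and $V_1$.** Two applications of (7) give $|d_{uu}-d_{vv}|\le2x_{uv}$. A uniformly random $\theta$ thus separates an edge $uv$ with probability at most $2x_{uv}/\gamma$. The best $\theta$ separates at most $40\Lambda$ edges.
- **Light edges lost in Step 2.** There are at most $\sum_u40\Lambda(u)=80\Lambda$ of these.

The total is at most $158\Lambda\le158\,\mathsf{OPT}$. ∎

## 6 Hardness for the Claw and the Four-Cycle

### 6.1 Reduction from Min UnCut

The idea is to force the neighbors and the non-neighbors of one special vertex to form two cliques.

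*Proof of Theorem 3.* Let $Y$ be an instance of Min UnCut with $n$ vertices and optimum $k$. Bipartite instances can be solved exactly, so assume $k\ge1$. Construct $G$ as follows.

- For each $u\in V(Y)$, create a clique $B_u$ of size $n$. For distinct $u,v$, join $B_u$ completely to $B_v$ exactly when $uv\notin E(Y)$.
- Add a vertex $w$ and two cliques $A$ and $Z$, each of size $2n^4+1$.
- Join $w$ to all of $A\cup Z$, and join $Z$ to every $B_u$.

There are no other edges.

*From a bipartition to an edit set.* Let $(U_1,U_2)$ be an optimal bipartition of $Y$, and put $Q_i=\bigcup_{u\in U_i}B_u$. Make $Q_1$ and $Q_2$ cliques, and join $w$ to $Q_1$. This takes at most $(k+1)n^2$ edits.

The sets $A\cup\{w\}$, $Z\cup Q_1\cup\{w\}$, and $Q_2$ are now cliques. The first two cover the neighborhoods of the vertices in $A\cup\{w\}$. The last two cover the neighborhoods of all other vertices. So no neighborhood contains three pairwise nonadjacent vertices, and the graph is claw-free.

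*From an edit set to a bipartition.* Given a claw-free graph obtained with $D$ edits, we find a bipartition with at most $D/n^2$ uncut edges. If $D>n^4$, any bipartition will do. Otherwise, some $a\in A$ and some $z\in Z$ lie in no edited pair.

If we choose representatives $b_u\in B_u$ independently and uniformly, the expected number of edited pairs among them is at most $D/n^2$. Using conditional expectations, we find representatives that meet this bound. Put $u$ in $U_1$ if $b_u$ is adjacent to $w$ in the edited graph, and in $U_2$ otherwise.

Suppose $u\neq v$ lie in the same part. Then $b_u$ and $b_v$ must be adjacent in the edited graph:

- If the part is $U_1$, there would otherwise be a claw with center $w$ and leaves $a,b_u,b_v$.
- If the part is $U_2$, there would otherwise be a claw with center $z$ and leaves $w,b_u,b_v$.

So each uncut edge of $Y$ gives an edited pair of representatives, as required.

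An $\alpha$-approximation has $D\le\alpha(k+1)n^2$. It therefore yields at most $\alpha(k+1)\le2\alpha k$ uncut edges. ∎

### 6.2 Completing the proof of Corollary 2

Unless $\mathsf P=\mathsf{NP}$, the problem of making a graph $C_4$-free by adding the fewest edges has no polynomial-time approximation with ratio polynomial in $\mathsf{OPT}$ [BCKP18, Theorem 2]. We transfer this to editing with the standard device of protecting edges by gadgets [CC15, BCKP18].

**Proposition 4.** *An $\alpha$-approximation for $C_4$-free editing gives an $\alpha$-approximation for $C_4$-free completion.*

*Proof.* Let $G$ have $n$ vertices. For each edge $uv$, add $2n^2+2$ new vertices adjacent only to $u$ and $v$. As long as $uv$ is present, these vertices lie in no induced $C_4$. So the editing optimum of the new graph is at most the completion optimum of $G$.

Conversely, take a solution with $D$ edits. If $D>n^2$, completing $G$ to a clique costs less than $D$. Otherwise, each original edge $uv$ has two attached vertices that lie in no edited pair. If $uv$ were deleted, they would induce a $C_4$ with $u$ and $v$. Thus no original edge is deleted, and the edits within $V(G)$ form a completion of size at most $D$. ∎

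*Proof of Corollary 2.* Complementing the input turns $H$-free editing into $\overline H$-free editing. Up to complementation, the four-vertex graphs other than $P_4$ are $K_4$, the diamond, the paw, the claw, and $C_4$.

For $K_4$, deleting the edges of a maximal family of edge-disjoint copies is a $6$-approximation. The diamond is covered by Corollary 1 with $p=1$, and the paw by Theorem 2. The lower bound for the claw follows from Theorem 3 and [Ope26], and the one for $C_4$ from Proposition 4 and [BCKP18]. ∎

## 7 Conclusion

Diamond-free editing, like correlation clustering, has a relaxation that can be rounded with a constant loss at every vertex. The proof uses the fractional cliques $t_e$ in two ways. Their symmetry lets a vertex pay for the light edges that it does not anchor. Their stability between nearby pairs keeps forced edge additions from spreading.

Several questions remain. Our constants are large, and LP 1 is expensive to solve, so a combinatorial algorithm with a small ratio would be valuable. Our paw algorithm bounds only the total number of edits, and we do not know whether it has a per-vertex analogue. Finally, Theorem 3 does not decide whether claw-free editing has a polylogarithmic approximation.
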